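\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Existence and stability of three dimensional magnetohydrodynamic transonic shocks with non-aligned fields}
\author{Claude}
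\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct transonic shocks for the three dimensional steady ideal MHD equations in spherical and cylindrical shells. The incoming flow and the total pressure at the exit are prescribed, the front is free, and the magnetic field need not be parallel to the velocity. Every radial super-Alfv\'enic transonic shock, and in particular every radial transonic shock of gas dynamics, is shown to be stable under general small MHD perturbations. For cylindrical shocks with swirl and a transverse field of any strength, the answer depends on the jump of the hoop stress. If this jump is nonzero, stability holds except for a discrete set of exit radii, and this set can be infinite. If it is zero, stability fails for every exit radius. The proof splits the equations into hyperbolic and elliptic modes by means of an indefinite quadratic form, and splits the Rankine-Hugoniot conditions accordingly. It gives a stability theorem for transonic shocks of general symmetric systems in any dimension.
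\end{abstract}

\section{Introduction and main results}

This paper concerns the magnetized version of the transonic shock problem of Courant and Friedrichs \cite{CF}. A conducting gas expands faster than the fast magnetoacoustic speed and must reach a given high pressure downstream. It does so through a standing shock, whose position and shape are unknown. The termination shock of a stellar wind is a familiar example. The flow obeys the steady ideal MHD system
\begin{equation}\label{mhd}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu+PI_3-\bB\otimes\bB)=0,\\
\curl\bE=0,\qquad \dv\bB=0,\\
\dv\mathbf F=0,\qquad \mathbf F=\big(\frac12\rho|\bu|^2+\frac{\gamma p}{\gamma-1}\big)\bu+\bE\times\bB .
\end{cases}
\end{equation}
Here $\rho,p,\bu,\bB$ are the density, pressure, velocity and magnetic field, and $\gamma>1$. The total pressure is $P=p+\frac12|\bB|^2$ and the electric field is $\bE=\bB\times\bu$. We write
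\[
S=\log(p\rho^{-\gamma}),\qquad c^2=\gamma p/\rho,\qquad \ba=\bB/\sqrt\rho,\qquad U=(p,\bu,\bB,S).
\]
The characteristic covectors $\bk$ are the zeros of $\bu\cdot\bk$, of $(\bu\pm\ba)\cdot\bk$, and of the magnetoacoustic polynomial
\[
\mathcal P(\bk)=(\bu\cdot\bk)^4-(c^2+|\ba|^2)(\bk\cdot\bk)(\bu\cdot\bk)^2+c^2(\bk\cdot\bk)(\ba\cdot\bk)^2 .
\]

For the Euler system, the two dimensional problem was solved by Li, Xin and Yin \cite{LXY}. In three dimensions, Chen and Yuan \cite{CY} treated a straight duct with the front passing through a given point. Liu, Xu and Yuan \cite{LiuXY} treated a spherical shell under a condition on the background solution. Weng and Xin \cite{WX} proved that cylindrical shocks are stable with no such restriction. Their method combines the deformation-curl decomposition of the equations with a matching decomposition of the jump conditions. It has since been applied to a hemispherical shell \cite{W}, to external forces \cite{WZZ,WY3} and to relativistic flows \cite{WZ}. Symmetric shocks with swirl in an annulus were found in \cite{WXY}. Axisymmetric shocks with large swirl in a pipe were constructed in \cite{FGXZ}.

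For \eqref{mhd}, the closest results we know are those of Weng and Yang \cite{WY1,WY2}. They assume that the field is aligned, that is, $\bE\equiv0$. In that case $\mathcal P$ is $(\bu\cdot\bk)^2$ times a quadratic polynomial, and every hyperbolic mode travels along the streamlines, as in gas dynamics. If $\bE\ne0$, however small it is, the Alfv\'en waves and the slow waves leave the streamlines. Moreover the slow waves and the elliptic mode then belong to the same quartic $\mathcal P$, and the multiplicity of the real characteristics varies. To our knowledge, the stability of transonic shocks under three dimensional non-aligned perturbations has remained open. The theory of unsteady shock fronts \cite{GK,Ma,MZ,Tr} is local in time and does not produce steady solutions.

The flow region is $\{(r,y): r_1<r<r_2,\ y\in\Sigma\}$. In the spherical case $r=|x|$ and $\Sigma=\mathbb S^2$. In the cylindrical case $r=(x_1^2+x_2^2)^{1/2}$ and $y=(\theta,x_3)\in\Sigma=(\mathbb R/2\pi\mathbb Z)^2$. On a front $r=r_s+\xi(y)$ with normal $\bN=\be_r-\nabla\xi$, the Rankine-Hugoniot conditions read
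\begin{equation}\label{rh}
[\rho u_N]=[B_N]=[F_N]=0,\qquad [\rho u_N\bu+P\bN-B_N\bB]=[u_N\bB-B_N\bu]=0,
\end{equation}
where $u_N=\bu\cdot\bN$ and $[g]=g^+-g^-$ is the downstream value minus the upstream value.

Let $c_f$ be the fast speed in the radial direction, the largest root of $\lambda^4-(c^2+|\ba|^2)\lambda^2+c^2a_r^2$. A \emph{background shock} is a pair of smooth, spherically or cylindrically symmetric solutions, $\bar U^-$ for $r_1\le r\le r_s$ and $\bar U^+$ for $r_s\le r\le r_2$, with the following properties. They satisfy \eqref{rh}, $[\rho]>0$ and $[S]>0$ on $r=r_s$. Upstream $u_r>c_f$. Downstream
\begin{equation}\label{sub}
|a_r|<u_r<c_f,\quad\text{and $k_1\mapsto\mathcal P(k_1\be_r+\eta)$ has a non-real zero for each real $\eta\perp\be_r$, $\eta\neq0$.}
\end{equation}
In the cylindrical case, symmetric means that the components in the frame $(\be_r,\be_\theta,\be_3)$ depend only on $r$. Thus $\bar U^\pm$ solve analytic ordinary differential equations, and we continue both slightly across $r_s$.

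Condition \eqref{sub} is open, and it plays the role of subsonicity. For $u_r>0$ it reduces to $|\bu|<c$ if $\bB=0$, and to $|\ba|<|\bu|<c$ if $\bu$ and $\bB$ are radial. If $\bu$ is radial and $B_r=0$, it reduces to $|\bu|^2<c^2+|\ba|^2$. In the last two cases $\mathcal P$ is a quadratic polynomial in $k_1^2$ with a negative root.

We prescribe
\begin{equation}\label{bc}
U=U_{in}\quad\text{on }r=r_1,\qquad P=P_e\quad\text{on }r=r_2 .
\end{equation}
The third line of \eqref{mhd} forces the compatibility condition
\begin{equation}\label{cp}
\be_r\cdot\curl(\bB_{in}\times\bu_{in})=0,
\end{equation}
which involves only tangential derivatives. One may choose $p,\bu,S,B_r$ and an electric potential on the inlet freely. They determine the tangential part of $\bB_{in}$. For an integer $s\ge3$ put
\[
\epsilon=\|U_{in}-\bar U^-(r_1)\|_{H^{s+1}(\Sigma)}+\|P_e-\bar P^+(r_2)\|_{H^s(\Sigma)} .
\]

\begin{lemma}\label{super}
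There is $r_s'>r_s$ such that, if \eqref{cp} holds and $\epsilon$ is small, then \eqref{mhd} has a unique classical solution $U^-$ on $r_1\le r\le r_s'$ with data $U_{in}$. It satisfies $\|U^--\bar U^-\|_{H^{s+1}}\le C\epsilon$.
\end{lemma}

The proof is in the Appendix. What remains is to find $\xi$, and a solution $U^+$ of \eqref{mhd} in $\Omega^+=\{r_s+\xi<r<r_2\}$, satisfying \eqref{rh} and the exit condition. We call the background \emph{structurally stable} if for each integer $s\ge3$ there are $\epsilon_0,\delta_0,C_*>0$ with the following property. Whenever \eqref{cp} holds and $\epsilon\le\epsilon_0$, there is a solution with
\[
\|\xi\|_{H^{s+1}(\Sigma)}+\|U^+-\bar U^+\|_{H^s(\Omega^+)}\le C_*\epsilon,
\]
and it is the only solution with $\|\xi\|_{C^2}+\|U^+-\bar U^+\|_{C^1}\le\delta_0$. By continuity, its front is a fast shock across which the entropy increases.

The main results are the next two theorems.

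\begin{theorem}\label{radial}
Take any spherical or cylindrical transonic shock solution of the Euler system with radial, outward velocity. Set $\bar\bB=\kappa\bar\rho\bar\bu$, where $\kappa$ is a constant, possibly zero, with $\kappa^2\bar\rho<1$ throughout the flow. Then this background shock is structurally stable for \eqref{mhd}.
\end{theorem}

For backgrounds with swirl and a transverse field, evaluate all quantities at $r=r_s$. Set
\[
R=\bar\rho^+/\bar\rho^->1,\qquad \nu=\bar a_r^+/\bar u_r^+\in(-1,1),\qquad \mathcal H=[\bar P+\bar\rho\bar u_\theta^2-\bar B_\theta^2].
\]
The number $\mathcal H$ is the jump of the hoop stress. We shall use the following condition on the downstream state:
\begin{equation}\label{Q}
(R-\nu^2)|\bk\times\ba|^2\ge(R-1)\,k_r\,(\be_r\times\ba)\cdot(\bk\times\ba)\quad\text{for all real $\bk$ with }|\bu\cdot\bk|=|\ba\cdot\bk| .
\end{equation}
Since $\nu^2<1$, \emph{it holds for every perpendicular shock $(B_r=0)$ and every parallel shock $(\be_r\times\bB=0)$}, whatever the strengths of the field, the swirl and the shock.

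\begin{theorem}\label{cyl}
Consider a cylindrical background shock which satisfies \eqref{Q}, and whose downstream part satisfies \eqref{sub} for $r_s\le r<r_*$. There is a set $\mathcal E\subset(r_s,r_*)$ with the following properties.
\begin{enumerate}[(1)]
\item If $r_2\in(r_s,r_*)\setminus\mathcal E$, the background is structurally stable.
\item If $r_2\in\mathcal E$, it is not. More precisely, there are integers $j,l$ such that the data $U_{in}=\bar U^-(r_1)$, $P_e=\bar P^+(r_2)+t\cos(j\theta+lx_3)$ admit no solutions with $\|\xi\|_{C^2}+\|U^+-\bar U^+\|_{C^1}=O(t)$ along any sequence $t\downarrow0$.
\item If $\mathcal H\ne0$, then $\mathcal E$ has no accumulation point in $(r_s,r_*)$. If $\mathcal H=0$, then $\mathcal E=(r_s,r_*)$.
\item If $\bar\bu\parallel\be_r$, $\bar\bB\parallel\be_\theta$ and $\mathcal H<0$, then $\mathcal E$ contains a sequence tending to $r_s$.
\end{enumerate}
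\end{theorem}

\begin{remark}
For $\kappa=0$, Theorem \ref{radial} says that the Courant-Friedrichs shock persists when the incoming gas carries any weak magnetic field compatible with \eqref{cp}. Even this case is not a regular perturbation of gas dynamics, because the field changes the characteristic structure.
\end{remark}

\begin{remark}
If the field is axial or zero, then $\mathcal H>0$. When $\bB_{in}=0$, the field vanishes everywhere, by \eqref{rh} and the induction equation. So Theorem \ref{cyl} also gives the three dimensional stability of the supersonic-subsonic Euler shocks with swirl of \cite{WXY}, outside a discrete set of exit radii.
\end{remark}

\begin{remark}
In case (4), $\mathcal H=[\bar p-\frac12|\bar\bB|^2]$. For weak shocks this equals $(c^2-|\ba|^2)[\bar\rho]$ to first order, so it is negative when the Alfv\'en speed exceeds the sound speed. Hence the unconditional stability found in \cite{WX} is false for MHD, and the exceptional set cannot be dropped from Theorem \ref{cyl}.
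\end{remark}

\begin{remark}
We do not treat lateral walls. Condition \eqref{Q} is used only to obtain the first inequality in \eqref{lop} below. That inequality is an open condition, so Theorem \ref{cyl} also covers nearly perpendicular and nearly parallel shocks. We do not decide whether it holds for all oblique shocks.
\end{remark}

Let us explain the proof. The guiding idea is taken from \cite{WX}. One separates the hyperbolic modes from the elliptic ones, and then separates the jump conditions in the same way. One scalar condition determines the front, with a gain of one derivative, and the others supply data for the modes leaving the front.

The deformation-curl decomposition itself relies on transport along streamlines, which is lost here. We replace it by an algebraic observation. Behind a fast shock, the radial coefficient of the symmetric form of \eqref{mhd} has exactly one negative eigenvalue. The two elliptic modes account for this negative direction. The same matrix is therefore positive on all the other modes together, and it gives an energy for them regardless of their multiplicities. A related use of symmetry for unsteady problems is due to M\'etivier and Zumbrun \cite{MZ}.

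The scalar condition determines the front provided that a certain symbol does not vanish. This is a steady form of the Lopatinskii condition of Majda \cite{Ma}. We verify it by showing that its failure would give a non-real root to a real polynomial whose roots are all real.

The rest of the paper is arranged in the following way. Section 2 contains the two decompositions and reduces the problem to Theorem \ref{main}, which concerns general symmetric systems. Section 3 proves that theorem. Section 4 examines the linearized problem and completes the proofs of Theorems \ref{radial} and \ref{cyl}. The Appendix deals with the constraint $\dv\bB=0$.

\section{The reformulation of the transonic shock problem}

The system is invariant under $(\rho,p,\bB)\mapsto(\lambda^2\rho,\lambda^2p,\lambda\bB)$. We use this to normalize $\bar\rho^+(r_s)=1$.

\subsection{The hyperbolic-elliptic decomposition of the steady MHD equations}

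Following Godunov \cite{G}, add multiples of $\dv\bB$ to the conservation laws:
\begin{align*}
\mathcal N_1&=\dv(\rho\bu),&\mathcal N_2&=\dv(\rho\bu\otimes\bu+PI_3-\bB\otimes\bB)+\bB\dv\bB,\\
\mathcal N_3&=\curl\bE+\bu\dv\bB,&\mathcal N_4&=\dv\mathbf F+(\bu\cdot\bB)\dv\bB .
\end{align*}
Define an invertible matrix $\mathsf T(U)$ by
\begin{equation}\label{T}
\begin{gathered}
\mathsf T(U)\mathcal N=\Big(\frac{\Pi}{\gamma p},\ \mathcal N_2-\bu\mathcal N_1,\ \mathcal N_3,\ \frac\Pi p-\frac{\gamma\mathcal N_1}{\rho}\Big),\\
\Pi=(\gamma-1)\big(\mathcal N_4-\bu\cdot\mathcal N_2-\bB\cdot\mathcal N_3+\tfrac12|\bu|^2\mathcal N_1\big).
\end{gathered}
\end{equation}
Expanding the derivatives, $\mathsf T(U)\mathcal N=0$ becomes
\begin{equation}\label{sym}
\begin{cases}
(\gamma p)^{-1}\bu\cdot\nabla p+\dv\bu=0,\\
\rho\bu\cdot\nabla\bu+\nabla P-\bB\cdot\nabla\bB=0,\\
\bu\cdot\nabla\bB-\bB\cdot\nabla\bu+\bB\dv\bu=0,\\
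\bu\cdot\nabla S=0 .
\end{cases}
\end{equation}

\begin{lemma}[Equivalence]\label{equiv}
Let $U^-$ solve \eqref{mhd}, and let $\xi\in C^2$. Let $U^+\in C^1(\overline{\Omega^+})$ solve \eqref{sym} and \eqref{rh}, with $u_r>0$ in $\overline{\Omega^+}$ and $u_N>0$ on the front. Then $U^+$ solves \eqref{mhd}.
\end{lemma}

This is proved in the Appendix. The symbol $A(U,\bk)$ of \eqref{sym} is a symmetric $8\times8$ matrix, linear in $\bk$. As is classical, its determinant is a nonzero multiple of
\[
(\bu\cdot\bk)^2\big((\bu\cdot\bk)^2-(\ba\cdot\bk)^2\big)\mathcal P(\bk).
\]
Put $A_1=A(U,\be_r)$. Its eigenvalues relative to $\operatorname{diag}((\gamma p)^{-1},\rho I_3,I_3,1)$ are $u_r$ (twice), $u_r\pm c_s$, $u_r\pm|a_r|$ and $u_r\pm c_f$, where $c_s\le|a_r|$ is the slow speed. So \eqref{sub} implies that the next lemma applies to $A_1$ and $A'=A(U,\eta)$.

\begin{lemma}\label{split}
Let $A_1,A'$ be real symmetric $N\times N$ matrices. Suppose that $A_1$ has one negative and $N-1$ positive eigenvalues, and that $K=-A_1^{-1}A'$ has an eigenvalue $k_+$ with $\operatorname{Im}k_+>0$. Then $k_+$ and $k_-=\overline{k_+}$ are simple, and all other eigenvalues are real. Let $\pi_\pm$ be the spectral projections of $k_\pm$, and let $\pi_0=1-\pi_+-\pi_-$. Then
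\begin{equation}\label{orth}
A_1\pi_+=\pi_-^*A_1,\qquad A_1\pi_0=\pi_0^*A_1\pi_0,\qquad A_1\pi_0K=(A_1\pi_0K)^*,
\end{equation}
and $A_1$ is positive definite on the range of $\pi_0$.
\end{lemma}

\begin{proof}
The argument is standard in indefinite linear algebra \cite{GLR}. The matrix $K$ is selfadjoint for the Hermitian form defined by $A_1$. Hence the root spaces of $\lambda$ and $\lambda'$ are orthogonal for this form unless $\lambda'=\bar\lambda$. In particular the form vanishes on the sum of the root spaces with $\operatorname{Im}\lambda>0$. This sum meets a positive subspace of dimension $N-1$ trivially, so it has dimension one. This gives the first assertion and \eqref{orth}.

The ranges of $\pi_++\pi_-$ and $\pi_0$ are orthogonal and complementary, so the form is nondegenerate on both. On the first it has a null vector, and thus signature $(1,1)$. It is therefore positive on the second.
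\end{proof}

Because $k_\pm$ are simple, the three projections depend smoothly on $(A_1,A')$, and the hypotheses persist under small symmetric perturbations. The range of $\pi_0$ consists of the hyperbolic modes. The ranges of $\pi_+$ and $\pi_-$ are the elliptic modes, which decay and grow, respectively, as $r$ increases.

\subsection{The reformulation of the Rankine-Hugoniot conditions and the exit condition}

Define $\mathcal J(U^+,U^-,\bN)$ to be $\mathsf T(U^+)$ applied to the vector with components
\begin{equation}\label{J}
\begin{gathered}
{[\rho u_N]},\qquad [\rho u_N\bu+P\bN-B_N\bB]+\bB^+[B_N],\\
[u_N\bB-B_N\bu]+\bu^+[B_N],\qquad [F_N]+(\bu\cdot\bB)^+[B_N].
\end{gathered}
\end{equation}
The scalar product of the third component with $\bN$ is $u_N^+[B_N]$. So $\mathcal J=0$ is equivalent to \eqref{rh} when $u_N^+\ne0$. The function $\mathcal J$ is linear in $\bN$, and at such a zero $\p_{U^+}\mathcal J=A(U^+,\bN)$. By the implicit function theorem, near the background \eqref{rh} can be solved as $U^+=\Phi(U^-,\bN)$.

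Let $W$ denote the perturbation of $\bar U^+$. For $U^-=\bar U^-$, the linearization of $U^+=\Phi(U^-,\bN)$ is $W=\beta(\nabla\xi)+\beta_0\xi$, where
\begin{equation}\label{beta}
A_1\beta(\eta)=\mathcal J(\bar U^+,\bar U^-,\eta),\qquad A_1\beta_0=-\p_r\big\{\mathcal J(\bar U^+(r),\bar U^-(r),\be_r)\big\}\quad\text{at }r=r_s .
\end{equation}
For $Y=(\dot p,\dot\bu,\dot\bB,\dot S)$, let $\ell Y=\dot p+\bB\cdot\dot\bB$ be the linearized total pressure.

We need a formula for $\ell Y$. Suppose that $\rho=1$, that $\bk\in\mathbb C^3$ satisfies $\bu\cdot\bk=1$, and that
\[
A(U,\bk)Y=(\Pi/c^2,\bM,\bI,*).
\]
Put $\mu=\bB\cdot\bk$, $z=|\bB|^2+c^2(1-\mu^2)$ and $\Theta=\bk\cdot\dot\bu$, so that $\mathcal P(\bk)=1-z\,\bk\cdot\bk$. The equations are
\begin{equation}\label{alg}
\dot p+c^2\Theta=\Pi,\qquad \dot\bu+(\ell Y)\bk-\mu\dot\bB=\bM,\qquad \dot\bB+\Theta\bB-\mu\dot\bu=\bI .
\end{equation}
Taking the scalar products of the last two with $\bk$ and with $\bB$, we find
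\begin{equation}\label{two}
\Theta+(\bk\cdot\bk)\,\ell Y=\bk\cdot(\bM+\mu\bI),\qquad \ell Y+z\Theta=(1-\mu^2)\Pi+\bB\cdot(\bI+\mu\bM).
\end{equation}
Elimination of $\Theta$ gives
\begin{equation}\label{pres}
-\mathcal P(\bk)\,\ell Y=z\,\bk\cdot(\bM+\mu\bI)-\bB\cdot(\bI+\mu\bM)-(1-\mu^2)\Pi .
\end{equation}

The next lemma is the key to the boundary conditions. It shows that the $\pi_-$ component of the jump conditions is an elliptic equation of first order for $\xi$. It also shows that the exit pressure controls the growing mode.

\begin{lemma}\label{key}
For a background shock satisfying \eqref{Q} and every real $\eta\perp\be_r$, $\eta\ne0$,
\begin{equation}\label{lop}
\pi_-\beta(\eta)\ne0\quad\text{at }r=r_s,\qquad \ell\pi_-\ne0\quad\text{at }r=r_2 .
\end{equation}
\end{lemma}

\begin{proof}
For the second inequality we may rescale so that $\rho=1$ at the exit. Since $u_r>|a_r|$, the scalar products of $k_-\be_r+\eta$ with $\bu$ and with $\bu\pm\bB$ are non-real. So we may normalize this vector to a $\bk$ with $\bu\cdot\bk=1$, and then $\mu^2\ne1$. If $A(U,\bk)Y=0$ and $\ell Y=0$, then $\Theta=0$ by \eqref{two}. Then \eqref{alg} and the entropy row give $Y=0$.

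We turn to the first inequality. Quantities without a superscript are downstream values. Put
\[
\bk_0=\be_r/u_r,\qquad \bd=\eta-(\bu\cdot\eta)\bk_0\neq0,\qquad \bk=\bk_0+t\bd .
\]
Then $\bu\cdot\bk=1$, and $\bk=t(k_1\be_r+\eta)$ for $t=(u_rk_1+\bu\cdot\eta)^{-1}$. Write $\mathcal J(\bar U^+,\bar U^-,\bk)=(\Pi/c^2,\bM,\bI,*)$. Its components are real affine functions of $t$ that vanish at $t=0$. By \eqref{T} and \eqref{J},
\begin{equation}\label{MI}
\bM=\frac{1-[\bu]\cdot\bk}{R}[\bu]+[P]\bk-(\bB^-\cdot\bk)[\bB],\qquad
\bI=\bB-(1-[\bu]\cdot\bk)\bB^--(\bB^-\cdot\bk)[\bu].
\end{equation}
Let $\mathcal R(t)$ be the right side of \eqref{pres}. It is a real polynomial of degree at most four, and $\mathcal R(0)=0$.

The solution of $A(U,\bk)Y=\mathcal J(\bar U^+,\bar U^-,\bk)$ is $Y=(k_1-K)^{-1}\beta(\eta)$. If $\pi_-\beta(\eta)=0$, it stays bounded as $k_1\to k_-$. Then \eqref{pres} shows that $\mathcal R$ vanishes at the non-real point $(u_rk_-+\bu\cdot\eta)^{-1}$. It is thus enough to prove that $\mathcal R\not\equiv0$ and that all its roots are real.

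At $t=0$ we have $[\bu]\cdot\bk_0=1-R$ and $\bB^\pm\cdot\bk_0=\nu$. The vanishing of \eqref{MI} there gives
\begin{equation}\label{rel}
[\bu]=\nu[\bB]-[P]\bk_0,\qquad R\bB^-=\bB-\nu[\bu],\qquad [P]\,|\bk_0|^2=R-1 .
\end{equation}
By \eqref{MI}, $\bk\cdot\bI=[\bB]\cdot\bk$ and
\[
\bk\cdot(\bM+\mu\bI)=[P]\,\bk\cdot\bk+([\bB]\cdot\bk)^2+R^{-1}\big([\bu]\cdot\bk-([\bu]\cdot\bk)^2\big).
\]
The coefficient $q$ of $t^2$ in this expression is positive. Indeed, \eqref{rel} and the Cauchy-Schwarz inequality give
\[
([\bu]\cdot\bd)^2\le(\nu^2+R-1)\big(([\bB]\cdot\bd)^2+[P]|\bd|^2\big),
\]
and $\nu^2<1$. If $\bB\cdot\bd=0$, then $\mu\equiv\nu$, and $\mathcal R$ is quadratic with leading coefficient $zq>0$. One root is $0$, so both are real.

If $\bB\cdot\bd\ne0$, then $\mathcal R$ is quartic with leading coefficient $-c^2(\bB\cdot\bd)^2q<0$. Since $|\nu|<1$, the equation $\mu^2=1$ has two solutions $t'<0<t''$. At these points
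\[
\mathcal R=(|\bB|^2\bk-\mu\bB)\cdot(\bM+\mu\bI).
\]
The first factor is orthogonal to $\bB$, so we may compute the second modulo $\bB$. By \eqref{rel},
\[
[\bB]\equiv-\bB^-\equiv\frac{\nu[\bu]}R,\qquad \frac{[\bu]}R\equiv-\frac{[P]\bk_0}{R-\nu^2},\qquad \bI\equiv(\nu-\mu)\frac{[\bu]}R .
\]
Using $\mu^2=1$ and \eqref{rel} once more,
\[
\bM+\mu\bI\equiv[P]\bk+\big((\nu[\bB]-[\bu])\cdot\bk\big)\frac{[\bu]}R\equiv[P]\Big(\bk-\frac{R-1}{R-\nu^2}k_r\be_r\Big).
\]
Hence, at $t'$ and at $t''$, condition \eqref{Q} gives
\[
\mathcal R=[P]\Big(|\bk\times\bB|^2-\frac{R-1}{R-\nu^2}k_r(\be_r\times\bB)\cdot(\bk\times\bB)\Big)\ge0 .
\]
So $\mathcal R$ has a root in $(-\infty,t']$, a root in $[t'',\infty)$, and the root $0$. Its fourth root is then real as well.
\end{proof}

\subsection{The coordinate transformation}

Let $I=[r_s,r_2]$ and $\D=I\times\Sigma$. We fix the front by setting
\[
r=\tau+\frac{r_2-\tau}{r_2-r_s}\,\xi(y),\qquad W(\tau,y)=(U^+-\bar U^+)(r,y),\qquad(\tau,y)\in\D .
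\]
Choose smooth vector fields $X_2,X_3,\dots$, finite in number, that span the tangent spaces of $\Sigma$. We write $|\cdot|_m$ and $\|\cdot\|_m$ for the norms of $H^m(\Sigma)$ and $H^m(\D)$, and we regard $\beta$ as a linear function of $d\xi$. Subtracting the equations for $\bar U^+$ from \eqref{sym}, we arrive at the following problem.

\medskip\noindent\textbf{Problem TS.} Find $Z=(W,\xi)$ such that
\begin{equation}\label{TS}
\begin{cases}
L[Z]W:=A_1\p_\tau W+\sum_{\alpha\ge2} A_\alpha X_\alpha W+A_0W=Q_0&\text{in }\D,\\
W-\beta(d\xi)-\beta_0\xi=Q_1+G[\xi]&\text{on }\tau=r_s,\\
\ell W=Q_2+h&\text{on }\tau=r_2 .
\end{cases}
\end{equation}

Here $A_1$ and $A_\alpha$ are real symmetric matrices that depend smoothly on $(\tau,y,W,\xi,d\xi)$. The coefficients $A_0,\beta,\beta_0,\ell$ are smooth and independent of $Z$. The $Q_i$ are smooth functions of $(\tau,y,W,\xi,d\xi)$ that vanish to second order at $(W,\xi,d\xi)=0$. The data enter through $h=P_e-\bar P^+(r_2)$ and
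\[
G[\xi]=\big(\Phi(U^-,\bN)-\Phi(\bar U^-,\bN)\big)\big|_{r=r_s+\xi}.
\]
They satisfy
\begin{equation}\label{data}
|h|_s+|G[\xi]|_s\le C\epsilon,\qquad |G[\xi]-G[\xi']|_0\le C\epsilon|\xi-\xi'|_1 .
\end{equation}
The first bound holds for $|\xi|_{s+1}$ small. It follows from Lemma \ref{super}, the invariance of $H^{s+1}$ under $H^{s+1}$ diffeomorphisms, and the trace theorem. The second holds for $\xi,\xi'$ small in $C^1$, because $\|U^--\bar U^-\|_{C^1}\le C\epsilon$.

From now until the end of Section 3 we use only the structure just listed. Thus $W$ may have any number $N$ of components, and $\Sigma$ may be any closed Riemannian manifold, of dimension $n-1$. For an operator $L$ as in \eqref{TS}, let $A(\eta)=\sum_{\alpha\ge2}\eta(X_\alpha)A_\alpha$ and $K=-A_1^{-1}A(\eta)$. Define
\[
\mathbb L(W,\xi)=\big(LW,\ W(r_s)-\beta(d\xi)-\beta_0\xi,\ \ell W(r_2)\big),
\]
\[
\mathcal D(L)=\{W\in L^2(\D): LW\in L^2(\D),\ W(r_s),W(r_2)\in L^2(\Sigma)\}.
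\]
The traces make sense because $\p_\tau W\in L^2(I;H^{-1})$ when $A_1$ is invertible. We make three assumptions on $\bar L=L[0]$ and the corresponding operator $\bar{\mathbb L}$.
\begin{enumerate}
\item[(A1)] The hypotheses of Lemma \ref{split} hold for $A_1$ and $A(\eta)$, at each point of $\D$ and for each $\eta\ne0$.
\item[(A2)] The inequalities \eqref{lop} hold.
\item[(A3)] $\bar{\mathbb L}$ is injective on $\mathcal D(\bar L)\times H^1(\Sigma)$, and the images of smooth pairs are dense in $L^2(\D)\times L^2(\Sigma)\times L^2(\Sigma)$.
\end{enumerate}

\begin{theorem}\label{main}
Let $s>\frac n2+1$ be an integer, and assume \eqref{data} and {\rm(A1)--(A3)}. There are $\epsilon_0,\delta_0,C_*>0$ such that for $\epsilon\le\epsilon_0$ Problem TS has a solution with
\[
\|Z\|_{\mathcal X}:=\|W\|_s+|W(r_s)|_s+|W(r_2)|_s+|\xi|_{s+1}\le C_*\epsilon .
\]
It is the only solution with $\|W\|_{C^1}+\|\xi\|_{C^2}\le\delta_0$.
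\end{theorem}

\section{Proof of Theorem \ref{main}}

Let $\mathfrak L_\delta$ be the set of operators $L=A_1\p_\tau+\sum A_\alpha X_\alpha+A_0$ whose coefficients $A_1,A_\alpha$ are real symmetric and lie within $\delta$ of those of $\bar L$ in $C^1(\D)$. Fix $\delta_1>0$ so small that (A1) and (A2) hold uniformly on $\mathfrak L_{\delta_1}$, with $\beta$ and $\ell$ unchanged. Put
\[
\|Z\|_w=\sup_{\tau\in I}|W(\tau)|_0+|\xi|_1 .
\]

We use Bony's paradifferential operators $T_a$ on $\mathbb R^{n-1}$; see \cite[Chapters 5 and 6]{Me}. A symbol of degree $m$ will be a matrix $a(y,\eta)$ that is smooth and positively homogeneous of degree $m$ in $\eta\ne0$, with all $\eta$-derivatives bounded and Lipschitz in $y$ on $|\eta|=1$. It is cut off near $\eta=0$. The following facts hold uniformly on bounded sets of symbols.
\begin{enumerate}
\item[(P1)] $T_a$ has order $m$, that is, it maps $H^{\sigma+m}$ to $H^\sigma$ for all $\sigma$. For this, boundedness in $y$ suffices.
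\item[(P2)] If $a'$ has degree $m'$, then $T_aT_{a'}-T_{aa'}$ has order $m+m'-1$. Also $T_a^*-T_{a^*}$ has order $m-1$.
\item[(P3)] If $a=a(y)$, then $a-T_a$ maps $H^{-1}$ to $L^2$.
\item[(P4)] If $a+a^*\ge2c_0|\eta|^m$ with $c_0>0$, then $\re(T_aw,w)\ge\frac{c_0}2|w|_{m/2}^2-C|w|_{m/2-1}^2$.
\end{enumerate}

\textbf{Step 1.} We derive energy inequalities for the three modes. Let $L\in\mathfrak L_{\delta_1}$ and $W\in H^1(\D)$, and put $g(\tau)=|W(\tau)|_0+|LW(\tau)|_0$.

Take a finite partition of unity $\{\chi\}$ on $\Sigma$, each member supported in a coordinate ball. In each chart, extend the coefficients to $\mathbb R^{n-1}$ by composing them with a smooth map into the ball that is the identity near $\operatorname{supp}\chi$ and is constant far away. By (P3), $w=\chi W$ satisfies
\[
|\p_\tau w-iT_Kw|_0\le Cg .
\]
Set $w_\pm=T_{\pi_\pm}w$ and
\[
e_0(\tau)=\sum_\chi\re(T_{A_1\pi_0}w,w),\qquad e_\pm(\tau)=\sum_\chi|w_\pm|_0^2 .
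\]
By \eqref{orth} and (P2), $T_{A_1\pi_0}T_K-T_K^*T_{A_1\pi_0}$ has order zero. Since $\pi_\pm K=k_\pm\pi_\pm$, we also have $|\p_\tau w_\pm-iT_{k_\pm}w_\pm|_0\le Cg$. The $\tau$-derivatives of the symbols are controlled by (P1). Applying (P4) to $\mp ik_\pm$, we obtain
\begin{equation}\label{en}
|e_0'|\le Cg^2,\qquad \pm e_\pm'+c_0\sum_\chi|w_\pm|_{1/2}^2\le Cg^2 .
\end{equation}
By Lemma \ref{split}, the symbol $A_1\pi_0+\pi_+^*\pi_++\pi_-^*\pi_-$ is positive definite. So (P2) and (P4) give
\begin{equation}\label{coer}
c_0|W|_0^2\le e_0+e_++e_-+C|W|_{-1}^2 .
\end{equation}
We also have $|\p_\tau W|_{-1}\le Cg$. Together these inequalities imply
\[
\sup_I|W|_0\le C\big(\|W\|_0+\|LW\|_0+|W(r_s)|_0+|W(r_2)|_0\big).
\]
The right side is the norm of $\mathcal D(L)$. Mollification in $y$ and Friedrichs' lemma, applied to $A_1^{-1}L$, show that $H^1(\D)$ is dense in $\mathcal D(L)$. Hence $\mathcal D(L)\subset C(I;L^2)$. Moreover \eqref{coer} and the integrated form of \eqref{en} hold on all of $\mathcal D(L)$.

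\medskip
\textbf{Step 2.} We show that the modes are coupled only through compact terms. Case (a) of the next lemma is for the problem itself, and case (b) is for its adjoint.

\begin{lemma}\label{compact}
Let $L_j\in\mathfrak L_{\delta_1}$ and $W_j\in\mathcal D(L_j)$. Suppose that $W_j$ is bounded in $C(I;L^2)$ and tends to $0$ in $C(I;H^{-1})$, and that
\[
|L_jW_j(\tau)|_0\le C_0|W_j(\tau)|_0+f_j(\tau),\qquad f_j\to0\text{ in }L^2(I).
\]
Assume one of the following, where $A_1$ is the coefficient of $L_j$.
\begin{enumerate}[(a)]
\item There are $\xi_j\in H^1(\Sigma)$ such that $\xi_j$, $W_j(r_s)-\beta(d\xi_j)$ and $\ell W_j(r_2)$ tend to $0$ in $L^2$.
\item $A_1W_j(r_2)$ is pointwise a multiple of $\ell^*$, and the functionals $\xi\mapsto(\beta(d\xi),A_1W_j(r_s))$ tend to $0$ in $H^{-1}(\Sigma)$.
\end{enumerate}
Then $W_j\to0$ in $C(I;L^2)$, and in case (a) also $|\xi_j|_1\to0$. The same holds if $W_j$ and $\xi_j$ are tuples of a fixed length, with norms summed over the entries.
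\end{lemma}

\begin{proof}
We omit the index $j$. For tuples, we sum the energies over the entries.

By \eqref{en}, $w_\pm$ are bounded in $L^2(I;H^{1/2})$. They tend to $0$ in $L^2(I;H^{-1})$, so $\int_Ie_\pm\to0$. For $\tau>r_s$ and small $\lambda>0$, \eqref{en} gives
\[
e_+(\tau)\le\frac1\lambda\int_{\tau-\lambda}^\tau e_++C\int_{\tau-\lambda}^\tau g^2\le o(1)+C\lambda .
\]
The same argument applies to $e_-$ in the opposite direction. Therefore
\begin{equation}\label{ends}
e_+(r_2)\to0,\qquad e_-(r_s)\to0 .
\end{equation}
Next, \eqref{en} and \eqref{coer} give $|e_0(\tau)|\le|e_0(\tau')|+C\big|\int_{\tau'}^\tau|e_0|\big|+o(1)$ for all $\tau,\tau'\in I$. By Gronwall's inequality,
\begin{equation}\label{prop}
\text{if $W\to0$ in $L^2$ at one end of $I$, then }\sup_I|e_0|\to0\text{ and }\int_Ig^2\to0 .
\end{equation}

In case (a), at $\tau=r_s$ we have $w_-=iT_{\pi_-\beta}(\chi\xi)+o(1)$ in $L^2$. The symbol $\pi_-\beta$ has degree one and does not vanish. So \eqref{ends}, (P2) and (P4) give $|\xi|_1\to0$, and hence $W(r_s)\to0$. Now \eqref{prop} applies, and at the exit $e_0$, $e_+$ and $|\ell W|_0$ all tend to $0$. The symbol $A_1\pi_0+\pi_+^*\pi_++\ell^*\ell$ is positive definite, because $\pi_-$ has rank one and $\ell\pi_-\ne0$. By (P2)--(P4), $W(r_2)\to0$.

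In case (b) we begin at the exit. By \eqref{orth}, $\pi_+A_1^{-1}\ell^*=A_1^{-1}(\ell\pi_-)^*\ne0$. Thus $\pi_+^*\pi_++A_1\varpi A_1$ is positive definite, where $\varpi$ is the orthogonal projection onto $\ker\ell$. Since $\varpi A_1W(r_2)=0$, \eqref{ends} gives $W(r_2)\to0$, and \eqref{prop} applies.

At $\tau=r_s$ we now have $e_0,e_-\to0$. The hypothesis gives $|T_aw|_0\to0$ for $a=\beta^*A_1/|\eta|$. By \eqref{orth}, $\beta^*A_1\pi_+=(\pi_-\beta)^*A_1\ne0$. So $A_1\pi_0+\pi_-^*\pi_-+a^*a$ is positive definite, and $W(r_s)\to0$.

In both cases, $\int_Ig^2\to0$ and $W\to0$ at both ends. By \eqref{en}, $e_\pm\to0$ uniformly on $I$. Then \eqref{coer} completes the proof.
\end{proof}

By contradiction, case (a) yields the following estimate. If $L\in\mathfrak L_{\delta_1}$, $Z\in\mathcal D(L)\times H^1$ and $|LW(\tau)|_0\le C_0|W(\tau)|_0+f(\tau)$, then
\begin{equation}\label{fred}
\|Z\|_w\le C\Big(\|f\|_{L^2(I)}+|W(r_s)-\beta(d\xi)|_0+|\ell W(r_2)|_0+\sup_I|W|_{-1}+|\xi|_0\Big).
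\end{equation}
It also holds for tuples. The constant $C$ depends on $C_0$ and on the length of the tuple, but $\delta_1$ does not. So far (A3) has not been used.

\medskip
\textbf{Step 3.} We solve the linear problem in $L^2$.

\begin{proposition}\label{L2}
There is $\delta_2\in(0,\delta_1]$ such that for every $L\in\mathfrak L_{\delta_2}$, the operator $\mathbb L$ maps $\mathcal D(L)\times H^1(\Sigma)$ bijectively onto $L^2(\D)\times L^2(\Sigma)\times L^2(\Sigma)$, and
\begin{equation}\label{est0}
\|Z\|_w\le C\|\mathbb LZ\|_{L^2} .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{est0} fails for all $\delta_2$ and $C$. Then there are $L_j\to\bar L$ and $Z_j$ with $\|Z_j\|_w=1$ and $\mathbb L_jZ_j\to0$. Along a subsequence, $\xi_j$ converges weakly in $H^1$, and $W_j$ converges in $C(I;H^{-1})$ by the Arzel\`a-Ascoli theorem. The limit belongs to $\mathcal D(\bar L)\times H^1$ and to the kernel of $\bar{\mathbb L}$, so it is zero by (A3). This contradicts \eqref{fred}. Hence \eqref{est0} holds, and the range of $\mathbb L$ is closed.

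Suppose next that $(V,\phi,\psi)\ne0$ is orthogonal to this range. Then $L^*V=0$. By symmetry $L+L^*$ has order zero, so $|LV(\tau)|_0\le C_0|V(\tau)|_0$. Green's formula gives
\begin{equation}\label{adj}
A_1V(r_s)=\phi,\qquad A_1V(r_2)=-\psi\ell^*,\qquad (\beta(d\xi)+\beta_0\xi,\phi)=0\quad\text{for all }\xi\in H^1(\Sigma).
\end{equation}
Thus $V\in\mathcal D(L)$ and $V\ne0$. Normalize it by $\sup_I|V|_0=1$.

If such triples exist for a sequence $L_j\to\bar L$, any weak limit is orthogonal to the image of every smooth pair under $\bar{\mathbb L}$. It vanishes by (A3). As before, $V_j\to0$ in $C(I;H^{-1})$. Then \eqref{adj} gives hypothesis (b) of Lemma \ref{compact}, whose conclusion contradicts the normalization.
\end{proof}

\textbf{Step 4.} We estimate higher derivatives.

\begin{proposition}\label{Hs}
There is $\delta_3>0$ such that, if the symmetric coefficients of $L$ lie within $\delta_3$ of those of $\bar L$ in $H^s(\D)$, then the solution of $\mathbb LZ=(F,h_1,h_2)$ satisfies
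\begin{equation}\label{ests}
\|Z\|_{\mathcal X}\le C\big(\|F\|_s+|h_1|_s+|h_2|_s\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $H^s(\D)\subset C^1(\D)$, we may assume $L\in\mathfrak L_{\delta_2}$. By approximation, weak compactness and uniqueness, it suffices to treat smooth coefficients and data. Write $A_1^{-1}L=\p_\tau-\mathcal K$, where $\mathcal K$ is a first order operator on $\Sigma$.

We first show that $Z$ is smooth. Suppose that $\sup_I|W|_m+|\xi|_{m+1}<\infty$, which is true for $m=0$. Let
\[
\Lambda=(1-\Delta_\Sigma)^{1/2},\qquad \Lambda_\lambda=\Lambda^{m+1}(1+\lambda\Lambda)^{-1},\qquad 0<\lambda\le1 .
\]
Let $\mathcal A$ be a classical pseudodifferential operator of order $q$, and put $\mathcal A'=\Lambda^{m+1}\mathcal A\Lambda^{-m-1}$. Then
\[
\Lambda_\lambda\mathcal A\Lambda_\lambda^{-1}-\mathcal A=(\mathcal A'-\mathcal A)+\lambda(1+\lambda\Lambda)^{-1}[\mathcal A',\Lambda]
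\]
has order $q-1$, uniformly in $\lambda$. Apply this to $\mathcal K$ and to the boundary operators. It follows that $\Lambda_\lambda Z\in\mathcal D(L)\times H^1$, and that \eqref{fred} applies to it with $C_0$ and a right side bounded independently of $\lambda$. Letting $\lambda\to0$ replaces $m$ by $m+1$. Smoothness in $\tau$ then follows from the equation.

Now write $\mathcal K=\bar{\mathcal K}+\mathcal K'$, where $\bar{\mathcal K}$ corresponds to $\bar L$. Let $X^J$ run over the products of at most $s$ of the fields $X_\alpha$. Since $s>\frac n2+1$, the Moser inequalities give
\[
|[X^J,\bar{\mathcal K}]W(\tau)|_0\le C|W(\tau)|_s,\qquad \|[X^J,\mathcal K']W\|_0+\|\mathcal K'W\|_{s-1}\le C\delta_3\|W\|_s .
\]
Applying \eqref{fred} to the tuple $(X^JZ)_J$, we find
\[
\sup_I|W|_s+|\xi|_{s+1}\le C\Big(\|F\|_s+|h_1|_s+|h_2|_s+\delta_3\|W\|_s+\sup_I|W|_{s-1}+|\xi|_s\Big).
\]
The last two terms are removed by interpolation and \eqref{est0}. Recovering the $\tau$-derivatives from the equation gives
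\[
\|W\|_s\le C\Big(\sup_I|W|_s+\|F\|_{s-1}+\delta_3\|W\|_s\Big).
\]
These constants do not depend on the higher norms of the coefficients. For small $\delta_3$ we obtain \eqref{ests}.
\end{proof}

\textbf{Step 5.} We carry out the iteration. For $\|\hat Z\|_{\mathcal X}\le\delta$, define $Z=\mathcal T\hat Z$ by solving \eqref{TS} with the coefficients and the right sides evaluated at $\hat Z$. The coefficients lie within $C\delta$ of those of $\bar L$ in $H^s(\D)$. So for small $\delta$, Proposition \ref{Hs} and \eqref{data} give
\[
\|Z\|_{\mathcal X}\le C_1(\epsilon+\delta^2).
\]
Take $\delta=2C_1\epsilon$. For small $\epsilon$, $\mathcal T$ maps this ball into itself. The ball is complete for $\|\cdot\|_w$, by weak compactness.

If $Z^i=\mathcal T\hat Z^i$ for $i=1,2$, then
\[
L[\hat Z^1](W^1-W^2)=Q_0(\hat Z^1)-Q_0(\hat Z^2)-\big(L[\hat Z^1]-L[\hat Z^2]\big)W^2 .
\]
As $\|W^2\|_{C^1}\le C\delta$, the right side is bounded in $L^2$ by $C\delta\|\hat Z^1-\hat Z^2\|_w$. The differences of the boundary data are bounded in $L^2$ by $C(\delta+\epsilon)\|\hat Z^1-\hat Z^2\|_w$. By \eqref{est0}, $\mathcal T$ is a contraction, and its fixed point solves Problem TS.

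The difference estimate used only that $W$ is small in $C^1$ and $\xi$ is small in $C^2$. It therefore also proves the uniqueness assertion. This finishes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorems \ref{radial} and \ref{cyl}}

In both theorems, (A1) and (A2) hold by Section 2. By Theorem \ref{main} and Lemmas \ref{super} and \ref{equiv}, structural stability follows once (A3) is known.

The operator $\bar{\mathbb L}$ commutes with the action of $SO(3)$ in the spherical case, and of the torus in the cylindrical case. The group acts transitively on $\Sigma$. So the isotypic components of $L^2(\Sigma;\mathbb R^8)$ and $L^2(\Sigma)$ are finite dimensional and consist of smooth functions.

On one component, $\bar LW=F$ is a regular linear ordinary differential equation, and the condition at $r_s$ gives its initial value in terms of $\xi$. The exit condition is then a square linear system for $\xi$. Hence \emph{{\rm(A3)} holds if $\bar{\mathbb L}Z=0$ has no nonzero smooth solution}. In this linear problem we write $r$ for $\tau$, and we drop the bars and the superscript $+$ from the background.

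We first compute $\beta_0$. Let $\mathbb M=\rho\bu\otimes\bu+PI_3-\bB\otimes\bB$. For a cylindrical solution, the quantities
\[
r\rho u_r,\quad r^2\mathbb M_{r\theta},\quad r\mathbb M_{r3},\quad rB_r,\quad rE_\theta,\quad E_3,\quad rF_r
\]
are constant, and $(r\mathbb M_{rr})'=\mathbb M_{\theta\theta}$. So along the two extended backgrounds, every entry of \eqref{J} with $\bN=\be_r$ vanishes except the radial momentum. Its derivative at $r_s$ is $\mathcal H/r_s$. By \eqref{T} and \eqref{beta},
\begin{equation}\label{b0}
A_1\beta_0=\frac{\mathcal H}{r_s}\Big(\frac{(\gamma-1)u_r}{\gamma p},\ -\be_r,\ 0,\ \frac{(\gamma-1)u_r}{p}\Big).
\end{equation}
In the spherical case the same formula holds with $2[p]$ in place of $\mathcal H$.

\subsection{Radial backgrounds}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $m=1$ for the cylinder and $m=2$ for the sphere, and write $u=u_r$. The field $\bB=\kappa\rho\bu$ is a constant multiple of $r^{-m}\be_r$, the same on both sides. It is free of curl and divergence. So we do have a background shock, and it is a parallel one.

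Let $W=(\dot p,\dot\bu,\dot\bB,\dot S)$ and $\xi$ be a smooth solution of $\bar{\mathbb L}Z=0$. A dot denotes linearization. For a vector field $\mathbf v$, let $\mathbf v^\flat$ be the one-form on $\Sigma$ obtained by restricting $\mathbf v\cdot dx$ to a level surface of $r$.

We first show that this solution is aligned. The field $\dot\bE=\dot\bB\times\bu+\bB\times\dot\bu$ is tangential. The tangential part of $\curl\dot\bE+\bu\dv\dot\bB=0$ says that $\p_r\dot\bE^\flat=0$. The two backgrounds have the same $\rho\bu$, $\bB$, $\bE$ and $\mathbf F$. So the linearized jump conditions give
\[
\dot\bE=0,\qquad \dot B_r=0,\qquad f:=\rho\dot u_r+u\dot\rho=0,\qquad \dot F_r=0\qquad\text{at }r=r_s .
\]
Hence $\dot\bE\equiv0$ and $\dv\dot\bB\equiv0$. The field $\dot\bB-\kappa(\rho\dot\bu+\dot\rho\bu)$ is then radial and divergence free. It vanishes at $r_s$, and so it vanishes identically.

What follows is the potential function argument of \cite{WX}; see \cite{WY1} for aligned fields. The energy equation and $\dot F_r(r_s)=0$ show that the Bernoulli function is unperturbed. The entropy equation and \eqref{b0} determine $\dot S$. Thus
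\begin{equation}\label{BS}
u\dot u_r+\frac{\dot p}\rho+\frac{p\dot S}{(\gamma-1)\rho}=0,\qquad \dot S=\frac{m(\gamma-1)[p]}{r_s\,p(r_s)}\,\xi .
\end{equation}
The tangential momentum equation and its jump condition are
\[
\rho u\,\p_r\big((1-\kappa^2\rho)\dot\bu^\flat\big)=-d_y(\ell W),\qquad \rho u(1-\kappa^2\rho)\dot\bu^\flat=[p]\,d\xi\quad\text{at }r=r_s .
\]
So $(1-\kappa^2\rho)\dot\bu^\flat=d_y\phi$, where $\phi$ is defined by
\[
\p_r\phi=-\frac{\ell W}{\rho u},\qquad \phi(r_s)=\frac{[p]}{(\rho u)(r_s)}\,\xi .
\]
We have $\ell W=\dot p+\kappa^2\rho uf$ and $\dot\rho=\dot p/c^2-\rho\dot S/\gamma$. Put $M=u/c$, and let $\Delta_r$ be the Laplacian of the level surface of $r$. Then \eqref{BS} and the conservation of mass give
\begin{equation}\label{coop}
\begin{cases}
\displaystyle\p_r\phi=\Big(\frac1{\rho(1-M^2)}-\kappa^2\Big)f+\frac1{1-M^2}\Big(\frac{p}{(\gamma-1)\rho u}+\frac u\gamma\Big)\dot S,\\[8pt]
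\displaystyle\p_r(r^mf)=\frac{r^m\rho}{1-\kappa^2\rho}(-\Delta_r\phi).
\end{cases}
\end{equation}
All the coefficients are positive, since $M<1$ and $\kappa^2\rho<1$.

Expand $\phi$, $f$ and $\xi$ in real spherical harmonics or in trigonometric functions. On each mode, $-\Delta_r$ acts as a nonnegative number. Suppose that some coefficient of $\xi$ is nonzero, say positive. For that mode $\dot S>0$, $\phi(r_s)>0$ and $f(r_s)=0$. As long as $\phi>0$, \eqref{coop} gives $f\ge0$ and $\p_r\phi>0$. So these inequalities hold up to $r_2$, which contradicts $\ell W(r_2)=0$. Hence $\xi=0$. Then $W(r_s)=0$, and $W=0$ on every isotypic component.
\end{proof}

\subsection{Cylindrical backgrounds with swirl and a transverse field}

\begin{proof}[Proof of Theorem \ref{cyl}]
We use components in the frame $(\be_r,\be_\theta,\be_3)$. For $(j,l)\in\mathbb Z^2$, let $W_{jl}(r)e^{i(j\theta+lx_3)}$ solve $\bar LW=0$ with
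\[
W_{jl}(r_s)=i\beta\big(jr_s^{-1}\be_\theta+l\be_3\big)+\beta_0 .
\]
The functions $D_{jl}(r)=\ell W_{jl}(r)$ are real analytic on $[r_s,r_*)$. Define $\mathcal E$ to be the union of their zero sets in $(r_s,r_*)$. If $r_2\notin\mathcal E$, every mode of the homogeneous problem vanishes. This proves (1).

To prove (2), let $D_{jl}(r_2)=0$, and suppose that solutions of size $O(t)$ exist along a sequence $t\downarrow0$. Dividing \eqref{TS} by $t$ and passing to a subsequence, we get a Lipschitz solution of
\[
\bar{\mathbb L}Z=\big(0,0,\cos(j\theta+lx_3)\big).
\]
The $(j,l)$ coefficient of $W$ is a multiple of $W_{jl}$. So its total pressure vanishes at $r_2$, which is a contradiction.

For (3), apply \eqref{pres} with $\bk=\be_r/u_r$ to \eqref{b0}. The result is
\begin{equation}\label{lb0}
\re D_{jl}(r_s)=\ell\beta_0=-\frac{\mathcal H}{r_s}\,\frac{z-B_r^2+(\gamma-1)(u_r^2-B_r^2)}{z-u_r^2},\qquad z=|\bB|^2+c^2(1-\nu^2).
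\end{equation}
The last fraction is positive, because $u_r^2>B_r^2$ and $u_r^2(u_r^2-z)=\mathcal P(\be_r)<0$. If $\mathcal H=0$, then $\beta_0=0$ and $D_{00}\equiv0$. If $\mathcal H\ne0$, no $D_{jl}$ vanishes identically.

In the second case, suppose that distinct points of $\mathcal E$ converge to some $r_2\in(r_s,r_*)$. By analyticity, the corresponding modes satisfy $|j|+|l|\to\infty$. Take the real parts of these solutions, transfer them to $[r_s,r_2]$ by affine changes of $r$, and normalize them by $\|Z\|_w=1$. They solve equations whose coefficients tend to those of $\bar L$, and $|\ell W(r_2)|_0\to0$. Since the frequencies tend to infinity, $\sup_I|W|_{-1}+|\xi|_0\to0$. This contradicts \eqref{fred}, which does not require (A3).

Finally consider (4). The background is invariant under reflection in the plane $x_3=0$. Hence $D_{0l}=D_{0,-l}=\overline{D_{0l}}$ is real. By \eqref{J} and \eqref{beta},
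\[
Y:=\beta(\be_3)=(0,\lambda\be_3,0,0),\qquad \lambda=[P]/u_r>0 .
\]
So $\ell Y=0$ for every $r$, and $A(U,\be_3)Y=(\lambda,0,\lambda\bB,0)$. Put $Y'=A_1^{-1}A(U,\be_3)Y$ at $r=r_s$. Formula \eqref{pres}, with $\bk=\be_r/u_r$ and $\mu=0$, gives
\[
\ell Y'=-\frac{\lambda zu_r}{z-u_r^2}<0 .
\]
The equation for $W_{0l}$ has the form
\[
W_{0l}'=\big(-ilA_1^{-1}A(U,\be_3)+O(1)\big)W_{0l},\qquad W_{0l}(r_s)=ilY+\beta_0 .
\]
Therefore, for $\sigma$ in a bounded subset of $[0,\infty)$ and $l\to\infty$,
\[
W_{0l}(r_s+\sigma l^{-2})=ilY+\beta_0+\sigma Y'+O(l^{-1}),\qquad D_{0l}(r_s+\sigma l^{-2})=\ell\beta_0+\sigma\,\ell Y'+O(l^{-1}).
\]
If $\mathcal H<0$, then $\ell\beta_0>0$ by \eqref{lb0}. So for every large $l$, $D_{0l}$ changes sign in an interval $(r_s,r_s+Cl^{-2})$. This proves (4).
\end{proof}

\section{Appendix: The divergence constraint}

Let $U$ be a $C^1$ solution of \eqref{sym}. Its third equation reads $\curl\bE+\bu\dv\bB=0$. Hence
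\begin{equation}\label{div}
\dv(\bu\dv\bB)=0\quad\text{in the sense of distributions},\qquad u_N\dv\bB=-\bN\cdot\curl\bE
\end{equation}
for any vector $\bN$. Since $\bu\in C^1$ and $\dv(\rho\bu)=0$, the first identity says that the continuous function $\rho^{-1}\dv\bB$ is constant along streamlines.

\begin{proof}[Proof of Lemma \ref{super}]
Choose $r_s'>r_s$ so that $\bar u_r^->c_f$ on $[r_1,r_s']$. Near $\bar U^-$ the matrix $A_1$ is positive definite. So \eqref{sym} is a symmetric hyperbolic system on $\Sigma$, with $r$ as the time variable. The standard existence theorem and energy estimate for such systems (see \cite{BS}) apply to $U-\bar U^-$, and give $U^-$ with the stated bound. By \eqref{cp} and \eqref{div}, $\dv\bB^-$ vanishes at the inlet. Every streamline starts there, so it vanishes everywhere. Thus \eqref{mhd} holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{equiv}]
Since $\bN\times\bE=u_N\bB-B_N\bu$, the tangential part of $\bE$ is continuous across the front. This part determines $\bN\cdot\curl\bE$, which is zero on the upstream side. By \eqref{div}, $\dv\bB^+=0$ on the front. As $u_r>0$, every streamline in $\Omega^+$ comes from the front. So $\dv\bB^+\equiv0$, and $\mathcal N=0$ reduces to \eqref{mhd}.
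\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} S. Benzoni-Gavage and D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.
\bibitem{CY} S. Chen and H. Yuan, Transonic shocks in compressible flow passing a duct for three-dimensional Euler systems, \emph{Arch. Ration. Mech. Anal.} 187 (2008).
\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.
\bibitem{FGXZ} B. Fang, X. Gao, W. Xiang and Q. Zhao, Transonic shock solutions for steady 3-D axisymmetric full Euler flows with large swirl velocity in a finite cylindrical nozzle, arXiv:2407.09917.
\bibitem{GK} C. S. Gardner and M. D. Kruskal, Stability of plane magnetohydrodynamic shocks, \emph{Phys. Fluids} 7 (1964).
\bibitem{G} S. K. Godunov, Symmetric form of the equations of magnetohydrodynamics, \emph{Numerical Methods for Mechanics of Continuum Medium} (1972), in Russian.
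\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Indefinite Linear Algebra and Applications}, Birkh\"auser, 2005.
\bibitem{LXY} J. Li, Z. Xin and H. Yin, Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle, \emph{Arch. Ration. Mech. Anal.} 207 (2013).
\bibitem{LiuXY} L. Liu, G. Xu and H. Yuan, Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations, \emph{Adv. Math.} 291 (2016).
\bibitem{Ma} A. Majda, The stability of multidimensional shock fronts, \emph{Mem. Amer. Math. Soc.} 41 (1983), no. 275.
\bibitem{Me} G. M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.
\bibitem{MZ} G. M\'etivier and K. Zumbrun, Hyperbolic boundary value problems for symmetric systems with variable multiplicities, \emph{J. Differential Equations} 211 (2005).
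\bibitem{Tr} Y. Trakhinin, A complete 2D stability analysis of fast MHD shocks in an ideal gas, \emph{Comm. Math. Phys.} 236 (2003).
\bibitem{W} S. Weng, Three dimensional spherical transonic shock in a hemispherical shell, arXiv:2503.14886.
\bibitem{WX} S. Weng and Z. Xin, Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations, arXiv:2304.02429.
\bibitem{WXY} S. Weng, Z. Xin and H. Yuan, Steady compressible radially symmetric flows with nonzero angular velocity in an annulus, \emph{J. Differential Equations} 286 (2021).
\bibitem{WY1} S. Weng and W. Yang, On three dimensional steady super-Alfv\'enic magnetohydrodynamics shocks with aligned fields, preprint.
\bibitem{WY2} S. Weng and W. Yang, Steady super-Alfv\'enic MHD shocks with aligned fields in two-dimensional almost flat nozzles, arXiv:2510.25374.
\bibitem{WY3} S. Weng and W. Yang, Stability of steady transonic shocks with constant states in 3D rectangular nozzles under small external forces, arXiv:2610.07586.
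\bibitem{WZZ} S. Weng, Z. Zhang and Y. Zhou, Structural stability of three dimensional transonic shock flows with an external force, arXiv:2312.02688.
\bibitem{WZ} S. Weng and Y. Zhou, Three-dimensional steady transonic shocks for the relativistic Euler equations, arXiv:2609.09522.
\end{thebibliography}
\end{document}
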